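# A short proof of Torii's equivariance theorem for the generalized Chern character

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torii constructed a character from mod $I_n$ Morava $E$-theory of height $n+1$ to Morava $K$-theory of height $n$. After extension of scalars it becomes an isomorphism, equivariant for both stabilizer groups. We obtain it as the Hurewicz map $E\to E\wedge K$, followed by reduction modulo an invariant ideal. Equivariance is then automatic, and the isomorphism is a Künneth isomorphism. The only computations are a parity argument and a degree count.

## 1. The theorem

Fix an odd prime $p$ and $n\ge1$, and put $q=p^n$. Let $k$ be an algebraic extension of $\mathbb F_p$ containing $\mathbb F_{p^n}$ and $\mathbb F_{p^{n+1}}$, and let $\Gamma=\mathrm{Gal}(k/\mathbb F_p)$. We work in the stable homotopy category, and ring spectra are homotopy commutative. The letter $Z$ always denotes a finite spectrum.

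**The theories.** Let $P=P(n)$, so that $P_*=BP_*/I_n$ with $I_n=(v_0,\dots,v_{n-1})$ and $v_0=p$. Consider the $P_*$-algebras
$$E_*=k[[t]][u^{\pm1}],\qquad v_n\mapsto tu^{1-q},\quad v_{n+1}\mapsto u^{1-pq},$$
$$K_*=k[w^{\pm1}],\qquad v_n\mapsto w^{1-q}.$$
Here $|t|=0$, $|u|=|w|=-2$, and the remaining $v_i$ map to zero. For $A=E$ or $K$, set
$$A^*(Z)=A_*\otimes_{P_*}P^*(Z),\qquad A^*(X)=\varprojlim_{Z\to X}A^*(Z).$$
These are multiplicative cohomology theories ([Ya], [HPS, 2.3.16]), represented by ring spectra $E$ and $K$ under $P$. By duality and passage to colimits,
$$A_*(X)=A_*\otimes_{P_*}P_*(X)\quad\text{for all }X.\tag{1}$$

Dividing the $BP$-orientation by $u_E=u$ or $u_K=w$ gives a coordinate $x_A\in A^0(\mathbb CP^\infty)$, and hence a formal group law $F_A$ over $A_0$. We write $F=F_E$ and $H=F_K$. Then
$$[p]_F(x)=F(tx^q,x^{pq}),\qquad [p]_H(x)=x^q,$$
and $H$ is the Honda law, defined over $\mathbb F_p$.

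**The groups.** A ring map $g\colon A\to A$ induces a pair $(g,f_g)$. It consists of a ring endomorphism $g$ of $A_0$ and the isomorphism $f_g\colon F_A\to gF_A$ defined by $g(x_A)=f_g(x_A)$.

The extended stabilizer group $G_n=\Gamma\ltimes S_n$ acts on $(k,H)$ by such pairs. So does $G_{n+1}=\Gamma\ltimes S_{n+1}$ on $(E_0,F)$, by Lubin–Tate theory [LT]. These groups act on $K$ and $E$ by ring maps inducing the given pairs. We use nothing else about the actions, and for completeness we construct them in §5.1. Put
$$\mathcal G=G_{n+1}\times_\Gamma G_n=\Gamma\ltimes(S_{n+1}\times S_n).$$
It contains $G_{n+1}$ and $G_n$ as subgroups.

**The field.** Over $M=k((t))$ the law $F$ has height $n$. By Lazard's theorem we can fix an isomorphism $\Phi\colon F\to H$ over a separable closure of $M$. Let $L$ be the field generated over $M$ by its coefficients, and set
$$A^*(X)\widehat\otimes_{A_0}L=\varprojlim_{Z\to X}\bigl(A^*(Z)\otimes_{A_0}L\bigr).$$

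**Theorem** (Torii [T09, Theorems 2.6 and 4.1]).

1. *There is a unique action of $\mathcal G$ on the field $L$ in which $\gamma=(g,h)$ acts on $E_0$ as $g$ and satisfies*
$$(\gamma\Phi)\circ f_g=f_h\circ\Phi.\tag{2}$$
2. *There is a $G_{n+1}$-equivariant multiplicative stable operation*
$$\Theta\colon E^*(-)\longrightarrow K^*(-)\widehat\otimes_kL$$
*which induces, for every spectrum $X$, a natural isomorphism of $\mathcal G$-modules*
$$E^*(X)\widehat\otimes_{E_0}L\;\cong\;K^*(X)\widehat\otimes_kL.$$

Here $\mathcal G$ acts diagonally on both sides. These are Torii's actions. Indeed, (2) combines the two diagrams in [T07, §2.2] that describe his action on $L$. His actions on the extended theories are by the multiplicative stable operations that act in this way on $L$ and act on the coordinate by $f_g$, respectively $f_h$. The diagonal actions do exactly this.

## 2. Earlier proofs, and what is new

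Characters of this kind were introduced by Ando, Morava and Sadofsky [AMS]. Torii's proof of the theorem has two main ingredients.

* The first is a classification of all multiplicative stable operations between even-periodic Landweber exact $P(n)$-theories [T09, Proposition 3.9]. It rests on Würgler's computation of $P(n)_*P(n)$ [Wü]. Its existence half produces $\Theta$, and its uniqueness half gives equivariance.
* The second is the construction of the $\mathcal G$-action on $L$ in [T03, §2]. It rests on Gross's theorem that $\mathrm{Gal}(L/M)\cong S_n$ [Gr].

The account in [T07, §2.3] describes $\Theta$ by the $P(n)_*P(n)$-coaction, again quoting the structure of $P(n)_*P(n)$ and [T03].

Torii later identified the characteristic zero character, already constructed, with the inclusion $E_{n+1}\to L_{K(n)}(E_n\wedge E_{n+1})$; see [T10] and [T22, §1]. Barthel et al. [B+, §1.2] start from such a smash product with its factorwise group action, and quote Gross and Torii for its coefficient ring. The idea of using a smash product is therefore not new. It goes back to the Chern–Dold character.

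The contribution here is a complete proof of the theorem, starting from the unlocalized smash product $E\wedge K$, that needs neither ingredient above.

* **No operations are classified.** The character is a Hurewicz map. It is equivariant because the two groups act on different smash factors.
* **The action on $L$ needs no separate construction.** The field $L$ is a quotient of $\pi_0(E\wedge K)$ and inherits its action.
* **The theorems of Würgler and Gross are not quoted.** Lemmas 1 and 2 give short, direct proofs of what is needed from them.

I claim no novelty for the statements of the two lemmas. The first uses the familiar cofibre sequences for $P(i)$. The second uses the idea, due to Igusa [Ig] and Gross, of bounding a degree from below by ramification.

Beyond the results that define the objects in §1, we use two standard facts.

**(A) The construction of $P(i)$.** There are ring maps $BP=P(0)\to P(1)\to\cdots$ fitting into cofibre sequences of $P(i)$-module maps
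$$\Sigma^{2p^i-2}P(i)\xrightarrow{v_i}P(i)\longrightarrow P(i+1)\longrightarrow\Sigma^{2p^i-1}P(i).$$
One may take $P(i+1)=P(i)\wedge_{MU_{(p)}}MU_{(p)}/v_i$; see [St, §§2–4].

**(B) The theorem of Quillen and Landweber** [Ra, §4.1 and A2.1]. The ring $BP_*$ classifies $p$-typical formal group laws over $\mathbb Z_{(p)}$-algebras. The ring $BP_*BP$ is polynomial over $BP_*$ on generators of even degree, and it classifies strict isomorphisms of such laws. The universal isomorphism relates the two orientations of $BP\wedge BP$. The two images of $I_n$ in $BP_*BP$ generate the same ideal. For a ring spectrum $B$ under $BP$, one has $\pi_*(BP\wedge B)=BP_*BP\otimes_{BP_*}B_*$.

## 3. Two lemmas

For a graded commutative ring $C$, let $\overline C$ be its quotient by the ideal generated by all elements of odd degree.

**Lemma 1.** *Let $A,B\in\{E,K\}$ and $D=A\wedge B$.*

(a) *The ring maps $A\to D\leftarrow B$ induce isomorphisms*
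$$D_*\otimes_{A_*}A^*(Z)\xrightarrow{\ \cong\ }D^*(Z)\xleftarrow{\ \cong\ }D_*\otimes_{B_*}B^*(Z).$$

(b) *Write $x_B=\Psi(x_A)$ in $D^0(\mathbb CP^\infty)=D_0[[x_A]]$. Ring maps $\overline D_0\to R$ correspond bijectively to triples*
$$\alpha\colon A_0\to R,\qquad\beta\colon B_0\to R,\qquad\psi\colon\alpha F_A\xrightarrow{\ \cong\ }\beta F_B,$$
*where $\alpha,\beta$ are the restrictions of the map and $\psi$ is the image of $\Psi$.*

*Proof.* Put $C_i=\pi_*(P(i)\wedge B)$. By (B), $C_0$ is even and free over $B_*$, and the elements $v_0,\dots,v_{n-1}$ of the factor $BP$ vanish in it. So for $i<n$, (A) gives an exact sequence of $C_i$-modules
$$0\to C_i\to C_{i+1}\to\Sigma^{2p^i-1}C_i\to0.$$
Thus $C_{i+1}=C_i\oplus C_ia_i$ is free on $1$ and an element $a_i$ of odd degree. Since $p$ is odd, graded commutativity gives $a_i^2=0$. Hence $C_{i+1}/(a_i)=C_i$. By induction,
$$C_n\text{ is free over }B_*,\qquad\overline{C_n}=C_0.$$

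(a) By freeness, $C_n\otimes_{B_*}B^*(Z)\to(P\wedge B)^*(Z)$ is a map of cohomology theories on finite spectra. It is an isomorphism on spheres, hence for all $Z$. Applying $A_*\otimes_{P_*}-$ and using (1) gives the second isomorphism. The first follows by exchanging $A$ and $B$.

(b) Since $A_*$ is even and $BP_*\to P_*$ is onto, (1) gives
$$\overline D_*=A_*\otimes_{P_*}\overline{C_n}=A_*\otimes_{BP_*}BP_*BP\otimes_{BP_*}B_*.$$
Also $\overline D_0=\overline D_*/(u_B-1)$. By (B), a map $\overline D_0\to R$ therefore consists of $\alpha$, $\beta$, a unit $\lambda$ (the image of $u_A$), and a strict isomorphism $s$ from $\lambda\cdot(\alpha F_A)(x/\lambda,y/\lambda)$ to $\beta F_B$. The map sends $\Psi$ to $s(\lambda x)$. Every isomorphism $\alpha F_A\to\beta F_B$ has this form for exactly one pair $(\lambda,s)$. ∎

Let $U$ be the $E_0$-algebra carrying the universal isomorphism $\psi(x)=\sum_{j\ge1}c_jx^j$ from $F$ to $H$. It is generated by the $c_j$ and $c_1^{-1}$, subject to
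$$\psi(F(x,y))=H(\psi(x),\psi(y)).\tag{3}$$

**Lemma 2.** *The map $U\to L$ that sends $\psi$ to $\Phi$ is an isomorphism, and $L/M$ is totally ramified.*

*Proof.* Put $r(y)=F(ty,y^p)$. Then
$$[p]_F(x)=r(x^q),\qquad r(y)\equiv ty\pmod{y^2},\qquad r(y)\equiv y^p\pmod t.$$
With $y=x^q$, the identity $[p]_H\circ\psi=\psi\circ[p]_F$ reads
$$\sum_jc_j^qy^j=\sum_jc_j\,r(y)^j.\tag{4}$$
The coefficient of $y$ gives $c_1^{q-1}=t$. So $U$ is an $M$-algebra, and it is the union of the subalgebras $U_m=M[c_1,c_2,\dots,c_{p^m}]$. Put $d_m=(q-1)q^m$.

*Upper bound.* By (4), each $c_j$ satisfies a monic equation of degree $q$ over $E_0[c_1,\dots,c_{j-1}]$. If $j$ is not a power of $p$, choose $0<a<j$ with $p\nmid\binom ja$. The coefficient of $x^ay^{j-a}$ in (3) shows that $\binom jac_j$, and hence $c_j$, already lies in $E_0[c_1,\dots,c_{j-1}]$. Adjoining the $c_j$ in order, we get $\dim_MU_m\le d_m$.

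*Lower bound.* Let $\phi_j\in L$ be the image of $c_j$, and let $\nu$ be the valuation of $L$ extending the $t$-adic one, with $\nu(t)=1$. The $\phi_j$ are integral over $E_0$, so $\nu(\phi_j)\ge0$. Since $r(y)\equiv y^p\pmod t$, the coefficient of $y^{pj}$ in (4) gives
$$\nu(\phi_{pj}^{\,q}-\phi_j)\ge1.$$
Hence $\nu(\phi_{pj})=\nu(\phi_j)/q$ whenever $\nu(\phi_j)<1$. As $\nu(\phi_1)=1/(q-1)<1$, it follows that $\nu(\phi_{p^m})=1/d_m$.

The image of $U_m$ in $L$ is therefore a field of ramification index at least $d_m$ over $M$. By the upper bound, $U_m$ maps isomorphically onto this field, which is totally ramified. Now take the union over $m$. ∎

## 4. Proof of the theorem

Let $D=E\wedge K$, with its ring maps $\iota_E\colon E\to D$ and $\iota_K\colon K\to D$. Let $\gamma=(g,h)\in\mathcal G$ act on $D$ by the ring map $g\wedge h$. Then
$$\gamma\,\iota_E=\iota_E\,g,\qquad\gamma\,\iota_K=\iota_K\,h.\tag{5}$$

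Let $J\subset D_*$ be the ideal generated by the elements of odd degree and the differences $\iota_E(a)-\iota_K(a)$ for $a\in k$. It is $\mathcal G$-invariant, because $g$ and $h$ agree on $k$.

By Lemma 1(b), the degree zero part of $D_*/J$ classifies the triples $(\alpha,\beta,\psi)$ with $\beta=\alpha|_k$. So it is $U$. By Lemma 2 it is $L$, with $\Psi$ corresponding to $\Phi$. Thus
$$D_*/J=L[u^{\pm1}]=L[w^{\pm1}].$$

In particular $\mathcal G$ acts on $L$, and $\gamma$ restricts to $g$ on $E_0$. Applying $\gamma$ to $x_K=\Psi(x_E)$ gives $f_h(\Psi(x_E))=(\gamma\Psi)(f_g(x_E))$, which reduces modulo $J$ to (2). These conditions determine the action, since $E_0$ and the coefficients of $\Phi$ generate the field $L$. This proves part 1.

Now reduce Lemma 1(a) modulo $J$:
$$E^*(Z)\otimes_{E_0}L\ \xrightarrow{\ \cong\ }\ D^*(Z)/JD^*(Z)\ \xleftarrow{\ \cong\ }\ K^*(Z)\otimes_kL.\tag{6}$$
Each map has the form $z\otimes\ell\mapsto\iota(z)\,\ell$, where $\iota$ is a map of ring spectra. So both are natural, stable and multiplicative, and by (5) both are $\mathcal G$-equivariant.

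Taking the inverse limit of (6) over $Z\to X$ gives a natural, stable, multiplicative and $\mathcal G$-equivariant isomorphism
$$E^*(X)\widehat\otimes_{E_0}L\cong K^*(X)\widehat\otimes_kL$$
for every spectrum $X$. Define $\Theta$ by precomposing it with the map $E^*(X)\to E^*(X)\widehat\otimes_{E_0}L$ given by $z\mapsto z\otimes1$. That map is stable, multiplicative and $G_{n+1}$-equivariant, so $\Theta$ is too. This proves part 2. ∎

By construction, $\Theta$ is the inclusion $E_0\subset L$ on degree zero coefficients, and $\Theta(x_E)=\Phi^{-1}(x_K)$. These are the data by which [T09] specifies its character, so the two characters agree.

## 5. Complements

### 5.1. Construction of the actions on $E$ and $K$

The proof above applies to any actions with the effect on formal groups described in §1. The existence of such actions, which the statement presupposes, also follows from Lemma 1.

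Let $A=E$ or $K$, and let $D=A\wedge A$, with inclusions $\iota_1,\iota_2$. Consider graded ring maps $\chi\colon D_*\to A_*$ with $\chi\iota_1=\mathrm{id}$. They kill the odd elements. So by Lemma 1(b) they correspond bijectively to pairs $(\beta,f)$, where $\beta$ is a ring endomorphism of $A_0$ and $f\colon F_A\to\beta F_A$ is an isomorphism. Using Lemma 1(a) for $\iota_1$, define
$$\theta_\chi\colon A^*(Z)\xrightarrow{\ \iota_2\ }D^*(Z)\cong D_*\otimes_{A_*}A^*(Z)\xrightarrow{\ \chi\otimes1\ }A^*(Z).$$
Passing to limits gives a multiplicative stable operation, that is, a ring map $A\to A$. It induces the pair $(\beta,f)$.

Taking $\chi$ to be induced by the multiplication of $A$ gives the identity. For any ring map $\theta\colon A\to A$ we have $(1\wedge\theta)\iota_1=\iota_1$ and $(1\wedge\theta)\iota_2=\iota_2\theta$, and so
$$\theta_\chi\circ\theta=\theta_{\chi\circ(1\wedge\theta)_*}.$$
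Thus the $\theta_\chi$ form a monoid, which maps isomorphically onto the monoid of pairs. Every group action on $(A_0,F_A)$ therefore lifts to an action on $A$ by ring maps.

### 5.2. Recovering $K$ from $E$

Torii deduces the following corollary using an Ext computation of Miller, Ravenel and Wilson. A rank count can replace that computation. We use the theorem of Dieudonné and Lubin: over any field containing $\mathbb F_{p^m}$, the endomorphism ring of the height $m$ Honda law $H_m$ is free of rank $m^2$ over $\mathbb Z_p$ [Ra, A2.2].

**Corollary** ([T09, Corollary 4.3]). *There is a natural multiplicative isomorphism of $G_n$-modules*
$$K^*(X)\cong\bigl(E^*(X)\widehat\otimes_{E_0}L\bigr)^{S_{n+1}}.$$

*Proof.* The group $S_{n+1}$ acts on $K^*(Z)\otimes_kL$ only through $L$, and invariants commute with limits. So we must show that $L^{S_{n+1}}=k$. The minimal polynomial over $M$ of an invariant element has invariant coefficients. Moreover $k$ is algebraically closed in $L$, since $L/M$ is totally ramified. It therefore suffices to show that $M^{S_{n+1}}=k$.

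Suppose not. After inverting or subtracting a constant, we find an invariant $b\in M$ with $0<\nu(b)<\infty$. By continuity $S_{n+1}$ fixes $k((b))$, over which $M$ is finite. So a subgroup of finite index acts trivially on $E_0$.

For $g$ in this subgroup, $f_g$ is an automorphism of $F$ over $E_0$. These automorphisms reduce modulo $t$ to a subgroup of finite index in $\mathrm{Aut}(H_{n+1})$. Hence the image of $\mathrm{End}_{E_0}(F)\to\mathrm{End}_k(H_{n+1})$ has $\mathbb Z_p$-rank $(n+1)^2$. But conjugation by $\Phi$ embeds $\mathrm{End}_{E_0}(F)$ in $\mathrm{End}_L(H)$, which has rank $n^2$. This is a contradiction. ∎

The homology version follows in the same way, after applying duality to (6) and passing to colimits.

## References

* [AMS] M. Ando, J. Morava, H. Sadofsky, *Completions of $\mathbb Z/(p)$-Tate cohomology of periodic spectra*, Geom. Topol. 2 (1998), 145–174.
* [B+] T. Barthel, L. Mann, R. Ray, T. Schlank, A. Senger, J. Weinstein, X. Zhou, *On the chromatic splitting conjecture in coheight 1*, arXiv:2611.27879.
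* [Gr] B. Gross, *Ramification in $p$-adic Lie extensions*, Astérisque 65 (1979).
* [HPS] M. Hovey, J. Palmieri, N. Strickland, *Axiomatic stable homotopy theory*, Mem. Amer. Math. Soc. 128 (1997).
* [Ig] J. Igusa, *On the algebraic theory of elliptic modular functions*, J. Math. Soc. Japan 20 (1968).
* [LT] J. Lubin, J. Tate, *Formal moduli for one-parameter formal Lie groups*, Bull. Soc. Math. France 94 (1966), 49–60.
* [Ra] D. Ravenel, *Complex cobordism and stable homotopy groups of spheres*, Academic Press, 1986.
* [St] N. Strickland, *Products on $MU$-modules*, Trans. Amer. Math. Soc. 351 (1999); arXiv:math/0011122.
* [T03] T. Torii, *On degeneration of one-dimensional formal group laws and applications to stable homotopy theory*, Amer. J. Math. 125 (2003), 1037–1077.
* [T07] T. Torii, *Milnor operations and the generalized Chern character*, Geom. Topol. Monogr. 10 (2007), 383–421.
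* [T09] T. Torii, *Equivariance of generalized Chern characters*, arXiv:0904.1647.
* [T10] T. Torii, *On $E_\infty$-structure of the generalized Chern character*, Bull. London Math. Soc. 42 (2010).
* [T22] T. Torii, *Hecke operators in Morava $E$-theories of different heights*, arXiv:2210.06625.
* [Wü] U. Würgler, *On products in a family of cohomology theories associated to the invariant prime ideals of $\pi_*(BP)$*, Comment. Math. Helv. 52 (1977).
* [Ya] N. Yagita, *The exact functor theorem for $BP_*/I_n$-theory*, Proc. Japan Acad. 52 (1976).
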